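\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newcommand{\defnword}[1]{\textbf{#1}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rg}{\mathcal{O}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title[K3 surfaces of Artin invariant ten]{Rational multisections and fibered covers of K3 surfaces of Artin invariant ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

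\begin{abstract}
Let $X$ be a supersingular K3 surface of Artin invariant $10$ in characteristic $p\geq 5$, with a genus one fibration. We show that rational curves of degree $d$ over the base move in dimension at most $d/p-1$. If the $j$-invariant is non-constant and $p\geq 29$, we show that the fibration has no purely inseparable multisection, and that every genus one fibered surface of non-positive Kodaira dimension dominating it is again a K3 surface of Artin invariant $10$, taken from a countable list. So neither of Zou's recent unirationality constructions extends to these fibrations. Artin's unirationality conjecture itself is not settled here.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns supersingular K3 surfaces over an algebraically closed field $k$ of characteristic $p\geq 5$. By the Tate conjecture, one proof of which~\cite{mp:tate} rests on the integral models of Madapusi Pera~\cite{mp:spin}, such a surface has Picard number $22$. Its N\'eron--Severi lattice has discriminant $-p^{2\sigma}$, where $1\leq\sigma\leq 10$ is the \defnword{Artin invariant}. Artin, Rudakov, Shafarevich and Shioda conjectured a geometric reason for the large Picard number: the surface should be unirational. Zou~\cite{zou} has recently proved this when $\sigma\leq 9$. The general supersingular K3 surface has $\sigma=10$, and that case is open.

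We have not been able to decide it. We prove something weaker: the known constructions that use a genus one fibration cannot reach it.

\begin{thm*}
Let $X$ be a supersingular K3 surface with $\sigma(X)=10$, and let $\pi:X\to\PP^1$ be a genus one fibration.
\begin{enumerate}
\item A family of rational curves on $X$ of degree $d>0$ over $\PP^1$ has dimension at most $d/p-1$.
\item If $j(\pi)$ is non-constant and $p\geq 29$, then $\pi$ has no purely inseparable multisection.
\item Suppose that $j(\pi)$ is non-constant and that $\pi$ has no purely inseparable multisection. Let $Y$ be a relatively minimal genus one fibered surface of Kodaira dimension at most $0$, and let $\varphi:Y\dashrightarrow X$ be a dominant map carrying fibers to fibers. Then $Y$ is a supersingular K3 surface with $\sigma(Y)=10$, and there are only countably many pairs $(Y,\varphi)$.
\end{enumerate}
\end{thm*}

To put this in context, recall Zou's argument. A supersingular elliptic K3 surface $J$ with a section has a one-parameter family of torsors. These are again K3 surfaces, and they map to $J$ by multiplication by $p$. Each carries a rational multisection of degree $p$, and the images of these curves sweep out $J$. Assertion (1) shows that, when $\sigma=10$, rational multisections of degree $p$ never move, however they are obtained. Combined with Zou's construction, this characterizes the fibrations with a section; cf.~(\ref{thm:degp}). Assertion (3) shows that there is no substitute for the family of torsors, even after an arbitrary base change and isogeny. It also shows that $X$ cannot inherit unirationality along its fibration from a rational elliptic surface, as in Katsura's construction~\cite{katsura}, or from a K3 surface of smaller Artin invariant.

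The proofs are elementary. A complete family of covers $\PP^1\to\PP^1$ is either constant or degenerates. A constant family gives only countably many curves on $X$, by the Lang--N\'eron theorem, while the pieces of a degeneration have degree divisible by $p$. This variant of Mori's bend-and-break gives (1). For (2) and (3), the point is that the intersection form on $\NS(X)/p$ has rank $2$. So almost all fibers are irreducible, and the conductor of the fibration is nearly as large as a K3 surface allows.

The closest earlier work on (2) is due to Bragg and Lieblich~\cite{bl:points}. They showed that the fibrations on a \emph{very general} supersingular K3 surface have no purely inseparable multisection, and thereby that the argument of~\cite{liedtke} is incomplete. Assertion (2) removes the genericity hypothesis for $p\geq 29$. The condition on $j(\pi)$ cannot be dropped. If $j(\pi)$ is constant, then the generic fiber is supersingular, and Zou~\cite[Theorem B]{zou} proves that $X$ is unirational by dominating it purely inseparably by its Jacobian. In particular, (3) applies to every fibration on a very general $X$ for all $p\geq 5$, and, for $p\geq 29$, to every fibration not covered by Zou's theorem.

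\subsection*{Notational conventions}
Throughout, $k$ is algebraically closed of characteristic $p\geq 5$, and $K=k(u)$ is the function field of $\PP^1$. A rational curve is an integral curve of geometric genus $0$. For $q=p^a$, the $q$-power relative Frobenius of a curve $C$ over a field is written $\Fr^a:C\to C^{(q)}$. Cohomology of group schemes is flat cohomology.

\section{Genus one fibrations}

We collect the standard facts that we need. References are \cite[Ch.~11, 17]{huybrechts} and \cite[\S 2]{zou}.

\subsection{}\label{subsec:fib}
A \defnword{fibration} is a relatively minimal morphism $\rho:Y\to B$ from a smooth projective surface to a smooth projective curve, whose generic fiber is a smooth curve of genus one. That fiber is a torsor under its Jacobian $E$, and we write $[Y]\in H^1(k(B),E)$ for its class. The class is everywhere locally trivial, that is, lies in $\Sha(E)$, exactly when $\rho$ has no multiple fibers. Set $j(\rho)=j(E)$.

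The \defnword{degree} of a curve on $Y$ is its intersection number with the fiber class $F$. An integral curve is \defnword{horizontal}, or a multisection, if its degree is positive. The \defnword{index} of $\rho$ is the positive generator of $F\cdot\NS(Y)$. It is $1$ exactly when there is a section.

For $v\in B$, let $c_v$ be $0$, $1$ or $2$ according as $E$ has good, multiplicative or additive reduction at $v$, and set $c(E)=\sum_vc_v$. This number is unchanged by isogenies and by purely inseparable extensions of $k(B)$. Up to multiplicity, the fibers of $\rho$ have the same Kodaira types as those of $E$~\cite[Theorem 6.6]{llr}. If $m_v$ is the number of components of the fiber at $v$, then the formulas of Noether and Ogg give
\begin{equation}\label{eqn:noether}
12\chi(\Rg_Y)=\sum_v\ord_v(\Delta)=c(E)+\sum_v(m_v-1),
\end{equation}
where $\Delta$ is the minimal discriminant of $E$.

\subsection{}\label{subsec:ss}
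A fibration on a K3 surface $X$ has base $\PP^1$ and no multiple fibers. Its Jacobian fibration $J\to\PP^1$ is a K3 surface with the same Picard number. Suppose that this number is $22$. We will use the following facts~\cite{artin,bl:twistor,zou}.
\begin{enumerate}
\item $\NS(X)^\vee/\NS(X)\simeq(\Int/p\Int)^{2\sigma(X)}$. So the intersection form on $\NS(X)/p$ has rank $22-2\sigma(X)$ and, $F$ being primitive, the index is $1$ or $p$.
\item $\Sha(E)=\Br(J)$ is the quotient of the additive group of $k$ by a finite sub-group.
\item The fibration attached to a non-zero class in $\Sha(E)$ is a supersingular K3 surface with Artin invariant $\sigma(J)+1$.
\item If $\sigma(X)=10$, then the index is $p$ and $\sigma(J)=9$.
\end{enumerate}
We will also use Shioda's observation~\cite{shioda} that, if $Y\dashrightarrow X$ is a dominant map of smooth projective surfaces and the Picard number of $Y$ equals $b_2(Y)$, then the same holds for $X$. In particular, a uniruled K3 surface is supersingular.

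The next lemma appears, for the Jacobian fibration, in \cite[\S 2.2]{zou}.

\begin{lem}\label{lem:fibers}
Let $\pi:X\to\PP^1$ be a fibration with $\sigma(X)=10$. Then its singular fibers have type $\mathrm{I}_1,\mathrm{I}_2,\mathrm{I}_3,\mathrm{II},\mathrm{III}$ or $\mathrm{IV}$, and
\[
\sum_v(m_v-1)\leq 2,\qquad c(E)\geq 22.
\]
If $j(\pi)$ is non-constant, then $j(\pi)\notin K^p$.
\end{lem}
\begin{proof}
A sub-lattice of $\NS(X)$ with determinant prime to $p$ has rank at most $2$. A fiber with four or more components would contain a chain of type $A_3$, whose determinant is $-4$. This leaves the listed types. Omitting one component from each fiber, we obtain an orthogonal sum of copies of $A_1$ and $A_2$, of rank $\sum_v(m_v-1)$. Its determinant is prime to $p$, so its rank is at most $2$. The bound on $c(E)$ now follows from (\ref{eqn:noether}). Finally, a non-constant $j(\pi)$ has a pole, and its order is at most $3$.
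\end{proof}

\begin{lem}\label{lem:torsion}
Let $E$ be an ordinary elliptic curve over a field $L$ of characteristic $p$, with $j(E)\notin L^p$. Then $E(L^{\mathrm{sep}})[p]=0$.
\end{lem}
\begin{proof}
Otherwise, over $L^{\mathrm{sep}}$, there is an \'etale isogeny $E\to E'$ of degree $p$. Its dual is purely inseparable, so $E\simeq E'^{(p)}$. Hence $j(E)$ lies in $(L^{\mathrm{sep}})^p\cap L=L^p$.
\end{proof}

The following finiteness statement is of the kind used in \cite{bl:points} and \cite{zou}.

\begin{lem}\label{lem:kernel}
Let $E/K$ be an elliptic curve with non-constant $j$-invariant, and let $L/K$ be a finite extension that is either separable or purely inseparable. Then $\Sha(E)\to H^1(L,E)$ has finite kernel. If $L=K^{1/p^a}$, this kernel is the kernel of $\Fr^a_*$ on $\Sha(E)$.
\end{lem}
\begin{proof}
In the separable case we can take $L/K$ to be Galois. The kernel then lies in $H^1(\Gal(L/K),E(L))$, which is finite, since $E(L)$ is finitely generated by the Lang--N\'eron theorem~\cite{conrad}.

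Let $L=K^{1/q}$ with $q=p^a$. A torsor $C$ has an $L$-point exactly when $C^{(q)}$ has a $K$-point, and $[C^{(q)}]=\Fr^a_*[C]$. This proves the last assertion. So a class in the kernel comes from a class $\xi\in H^1(K,G)$, where $G=\ker\Fr^a$.

Choose a finite Galois extension $K'/K$ with $G_{K'}\simeq\mu_q$. As $G(K')=0$, the group $H^1(K,G)$ injects into $K'^\times/K'^{\times q}$. At a place $v$ of good reduction, local triviality shows that $\xi$ comes from $E^{(q)}(K_v)$. It therefore extends to a torsor under the finite flat model of $G$ over $\Rg_v$. Thus, outside a finite set of places that does not depend on $\xi$, the image of $\xi$ in $K'^\times/K'^{\times q}$ has order divisible by $q$. There are only finitely many such elements, because the Jacobian of $K'$ has finitely many $q$-torsion points.
\end{proof}

\section{Families of rational multisections}

In this section $\pi:X\to\PP^1$ is a fibration of index $m$ on an arbitrary K3 surface.

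\subsection{}
The rational curves in a complete linear system on $X$ form a locally closed subset; cf.~\cite[II.2]{kollar}. A \defnword{family} of rational curves is an irreducible sub-variety of one of these subsets. For the purpose of bounding dimensions we can enlarge $k$, so in (\ref{lem:countable})--(\ref{thm:bound}) we take it to be uncountable.

\begin{lem}\label{lem:countable}
Let $L/K$ be a finite extension with $L\simeq k(z)$. Then $X_K(L)$ is countable.
\end{lem}
\begin{proof}
It is enough to show that $E(L)$ is finitely generated. If not, the Lang--N\'eron theorem shows that $E_L$ is a quotient of a constant elliptic curve. Finite sub-group schemes of a constant elliptic curve are defined over $k$, so $E_L\simeq E_{0,L}$ for some $E_0/k$. The scheme of isomorphisms between two elliptic curves is finite and unramified, so this isomorphism is defined over the separable closure $L_0$ of $K$ in $L$. By L\"uroth's theorem, $L_0$ is rational. We obtain a separable dominant map $E_0\times\PP^1\dashrightarrow J$. This is impossible, since $J$ has a non-zero regular $2$-form and $E_0\times\PP^1$ does not.
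\end{proof}

\subsection{}\label{subsec:ruled}
Let $T$ be a complete integral curve in a linear system on $X$, whose general member is a rational curve. Parameterize the geometric generic member and resolve indeterminacies. We obtain a finite cover $T'\to T$ by a smooth curve, a smooth projective surface $R\to T'$ with generic fiber $\PP^1$, and a morphism $e:R\to X$. For every $t\in T'$, the cycle $e_*[R_t]$ is the divisor parameterized by the image of $t$. In particular, all components of all members of $T$ are rational.

Call an effective divisor \defnword{broken} if it is the sum of two effective divisors of positive degree.

\begin{lem}\label{lem:break}
If the general member of $T$ is horizontal, then some member of $T$ is broken.
\end{lem}
\begin{proof}
Suppose not, and set $g=\pi\circ e$. Then each fiber $R_t$ has exactly one component that is not contracted by $g$, and this component has multiplicity one.

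In a reducible fiber, each component $C$ satisfies $K_R\cdot C\geq -1$, with equality only for $(-1)$-curves. Since $K_R\cdot R_t=-2$, the fiber contains a $(-1)$-curve other than the distinguished component. We blow it down. As $g$ contracts this curve, $g$ remains a morphism. Repeating this, we arrive at a $\PP^1$-bundle $R'\to T'$ with a morphism $g:R'\to\PP^1$ of some degree $d>0$ on every fiber.

Three distinct fibers of $g$ are disjoint curves, finite over $T'$. After replacing $T'$ by a finite cover, they contain three disjoint sections, and so $R'\simeq\PP^1\times T'$. Let $b$ be the degree of $g^*\Rg(1)$ on $\{z\}\times T'$. The self-intersection of $g^*\Rg(1)$ is both $2db$ and $0$. Hence $b=0$, and $g$ factors through a map $\PP^1\to\PP^1$.

This map defines an extension $L=k(z)$ of $K$, and the general member of $T$ is the closure of the image of a point of $X_K(L)$. As $T(k)$ is uncountable, this contradicts (\ref{lem:countable}).
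\end{proof}

\begin{thm}\label{thm:bound}
A family of rational curves on $X$ of degree $d>0$ has dimension at most $d/m-1$.
\end{thm}
\begin{proof}
We use induction on $d$, which is a positive multiple of $m$. Let $V$ be such a family. We can assume that $\delta=\dim V\geq 1$. Let $\overline{V}$ be the closure of $V$ in its linear system, and let $Z\subset\overline{V}$ be the set of broken members. It is closed, being cut out by finitely many images of products of linear systems, and it does not meet $V$.

We claim that $Z$ is non-empty of dimension $\delta-1$. Otherwise, a general linear section of $\overline{V}$ of co-dimension $\delta-1$ through a point of $V$ would contain a complete curve that meets $V$ and avoids $Z$. This is excluded by (\ref{lem:break}).

By (\ref{subsec:ruled}), every member of $Z$ has the form $\sum_ia_iC_i+D$. Here the $C_i$ are distinct horizontal rational curves, of degrees $d_i$, with $\sum_ia_id_i=d$ and $\sum_ia_i\geq 2$, and $D$ is supported on the singular fibers. There are finitely many possibilities for $D$, for the $a_i$, and for the classes of the $C_i$. So, for one of these possibilities, the inductive hypothesis gives
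\[
\delta-1\leq\sum_i\Bigl(\frac{d_i}{m}-1\Bigr)\leq\sum_ia_i\Bigl(\frac{d_i}{m}-1\Bigr)=\frac{d}{m}-\sum_ia_i\leq\frac{d}{m}-2.
\]
(When $d=m$ there are no broken divisors, and the claim already shows that $\delta\geq 1$ is impossible.)
\end{proof}

With (\ref{subsec:ss})(4), this proves assertion (1) of the theorem in the introduction. It also yields the following criterion, in which the existence of the family is Zou's construction~\cite{zou}. We repeat his argument to show that it needs no assumption on the Artin invariant.

\begin{thm}\label{thm:degp}
Suppose that $j(\pi)\notin K^p$. Then $X$ has a positive dimensional family of rational curves of degree $p$ if and only if $X$ is supersingular and $\pi$ has a section.
\end{thm}
\begin{proof}
If there is such a family, then $X$ is uniruled, hence supersingular. Its index is $1$ or $p$, and (\ref{thm:bound}) excludes $p$.

For the converse, choose an algebraically closed field $\Omega\supset k$ of larger cardinality than $k$. Consider the extensions of $\Omega(u)$ of degree $p$ that arise by base change from extensions of $K$. By (\ref{lem:kernel}), each of them splits finitely many classes in $\Sha(E_{\Omega(u)})$. By (\ref{subsec:ss})(2), there is a class $\alpha$ that none of them splits. Let $X_\alpha$ be the corresponding K3 surface over $\Omega$, and set $N=\NS(X_\alpha)$. Then $F\cdot N=p\Int$.

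Choose $w\in N^\vee$ with $w\cdot F=1$, and set $F'=pw-\frac{(pw)^2}{2p}F$. This is an isotropic vector of $N$ with $F\cdot F'=p$ and $F'\cdot N\subset p\Int$. Therefore $N=\langle F,F'\rangle\perp N'$, and the form on $N'/p$ has rank at least $2$. So there is $y\in N'$ with $y^2\equiv-2\pmod{p}$. The class $F'+y-\frac{y^2+2}{2p}F$ has square $-2$ and degree $p$, and is effective by Riemann--Roch.

Among the classes $r$ with square $-2$ and degree $p$, take one whose intersection with a fixed ample class is minimal. Reflections show that $r$ is non-negative on the components of fibers. Write $r=M+D$, with $M$ an integral curve of degree $p$, and $D$ effective and vertical. Then
\[
-2-M^2=r\cdot D+M\cdot D\geq 0,
\]
so that $M$ is a smooth rational curve.

Let $L$ be the function field of $M$, and let $x\in X_\alpha(L)$ be its generic point. As $p\alpha=0$, there is a map from the generic fiber of $X_\alpha$ to $E$ that is a twist of multiplication by $p$. Let $P\in E(L)$ be the image of $x$. By the choice of $\alpha$, the extension $L/\Omega(u)$ does not come from $K$. In particular, it is separable. If $P$ were defined over $\Omega(u)$, then the conjugates of $x$ would differ by non-zero $p$-torsion points, contrary to (\ref{lem:torsion}). So $P$ generates $L$. Its closure is a rational curve of degree $p$ on $X_\Omega$ that is not defined over $k$, and so belongs to a family of positive dimension.
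\end{proof}

\section{Purely inseparable multisections}

From now on, $\sigma(X)=10$ and $\pi:X\to\PP^1$ is a fibration whose $j$-invariant has degree $n>0$. Let $s$ be the number of singular fibers.

\begin{prp}\label{prp:insep}
If $\pi$ has a purely inseparable multisection of degree $q>1$, then $qn\leq 12(s-2)$.
\end{prp}
\begin{proof}
The multisection is a closed point $x\in X_K$ with residue field $L=K^{1/q}$. Since $du=0$ in $\Omega^1_{L/k}$, we have $\Omega^1_{L/K}=\Omega^1_{L/k}$. So restriction to $x$ gives a $K$-linear map
\[
x^*:H^0(E,\Omega^1_{E/K})=H^0(X_K,\Omega^1_{X_K/K})\to\Omega^1_{L/k}.
\]
It is injective, because a non-zero invariant differential generates $\Omega^1_{X_K/K}$, which surjects onto $\Omega^1_{L/K}$.

For a place $v$ of $K$, let $w$ be the unique place of $L$ above it, and let $\eta_v$ be a N\'eron differential at $v$. The line bundle of N\'eron differentials has degree $2$, and $L$ has genus $0$. Therefore
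\begin{equation}\label{eqn:degree}
\sum_v\ord_w(x^*\eta_v)=-2-2q.
\end{equation}

We estimate each term. Since $\pi$ has no multiple fibers, we can identify $X_{K_v}$ with $E_{K_v}$, and $x$ with a point of $E(L_w)$. If $E$ has good reduction at $v$, this point is integral, and $\ord_w(x^*\eta_v)\geq 0$. If the reduction is multiplicative, then $x$ is the image of some $t\in L_w^\times$ under Tate's uniformization. The Tate parameter lies in $K_v\subset L_w^p$, so $x^*\eta_v$ is a unit times $dt/t$, and $\ord_w(x^*\eta_v)\geq -1$.

Suppose that the reduction is additive, and set $\delta_v=\ord_v(\Delta)$. By (\ref{lem:fibers}), $E$ acquires good reduction over a tame extension $K'/K_v$. If $\eta'$ is a N\'eron differential over $K'$, then $\eta_v=\gamma\eta'$ with $\ord_v(\gamma)=-\delta_v/12$, and $x^*\eta'$ is regular over $K'L_w=K'^{1/q}$. For a differential $\theta$, the quantity $\ord(\theta)+1$ is multiplied by the ramification index under a tame extension. Hence
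\[
\ord_w(x^*\eta_v)+1\geq -q\delta_v/12.
\]

The $\delta_v$ add up to $24-n$. Summing our estimates and using (\ref{eqn:degree}), we get $-2-2q\geq -s-q(24-n)/12$. This is the stated inequality.
\end{proof}

\begin{thm}\label{thm:insep}
A purely inseparable multisection of $\pi$ has degree at most $26$. In particular, there is none if $p\geq 29$.
\end{thm}
\begin{proof}
Let $a_2,a_3,a_4$ be the numbers of fibers of type $\mathrm{II},\mathrm{III},\mathrm{IV}$. The function $j(\pi)$ vanishes at the fibers of types $\mathrm{II}$ and $\mathrm{IV}$, so $a_2+a_4\leq n$. By (\ref{lem:fibers}), $a_3+2a_4\leq 2$. Therefore
\[
24=n+2(a_2+a_4)+3a_3+2a_4\leq 3n+6,
\]
and $n\geq 6$. There are at most $n$ multiplicative fibers and at most $(24-n)/2$ additive ones, so $s\leq 12+n/2$. Now (\ref{prp:insep}) gives $q\leq 6+120/n\leq 26$. Since $\pi$ has no section, $q$ is at least $p$.
\end{proof}

\section{Fibered covers}

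\begin{defn}
A \defnword{fibered cover} of $\pi$ consists of a fibration $\rho:Y\to B$, a finite map $f:B\to\PP^1$, and a dominant rational map $\varphi:Y\dashrightarrow X$ with $\pi\circ\varphi=f\circ\rho$. The maps $f$ and $\varphi$ may be inseparable, and $\rho$ may have multiple fibers.
\end{defn}

\subsection{}\label{subsec:cover}
Fix a fibered cover for which $Y$ has Kodaira dimension at most $0$. Set $L=k(B)$, and let $E'/L$ be the Jacobian of the generic fiber of $\rho$. The map $\varphi$ induces an isogeny
\[
\psi:E'\to E_L,\qquad\text{with }\psi_*[Y]=[X]_L\in H^1(L,E).
\]
So $j(E')$ is non-constant, and $\chi(\Rg_Y)\geq 1$ by (\ref{eqn:noether}).

The canonical bundle formula~\cite{bm} expresses $K_Y$ as the sum of an effective vertical divisor and the pull-back of a divisor of degree $2g(B)-2+\chi(\Rg_Y)$. The vertical divisor can be taken to be non-zero if there is a multiple fiber, tame or wild. It follows that $B\simeq\PP^1$ and $\chi(\Rg_Y)\leq 2$. If $\chi(\Rg_Y)=2$, then there are no multiple fibers and $Y$ is a K3 surface.

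\begin{lem}\label{lem:base}
The map $f$ is purely inseparable, $Y$ is a K3 surface, and every fiber of $\rho$ has at most three components.
\end{lem}
\begin{proof}
Let $L_0$ be the separable closure of $K$ in $L$. It is a rational function field, say of degree $\nu$ over $K$. Let $w$ be a place of $L_0$ above $v$, with ramification index $e_w$. We claim that
\[
c_w\geq e_wc_v-3(e_w-1).
\]
This is clear for good or multiplicative $v$. For additive $v$ it says that $c_w\geq 3-e_w$. This holds because fibers of type $\mathrm{II}$, $\mathrm{III}$ and $\mathrm{IV}$ remain additive when $e_w\leq 2$.

The Riemann--Hurwitz formula gives $\sum_w(e_w-1)\leq 2\nu-2$. By (\ref{eqn:noether}) and (\ref{lem:fibers}), we obtain
\[
24\geq 12\chi(\Rg_Y)\geq c(E')=c(E_{L_0})\geq 22\nu-3(2\nu-2)=16\nu+6.
\]
Hence $\nu=1$ and $\chi(\Rg_Y)=2$. Applying (\ref{eqn:noether}) again, we find that $\sum_v(m_v-1)\leq 2$ for $\rho$.
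\end{proof}

\subsection{}
We now have $L=K^{1/q}$ with $q=p^a$. Transport $X$ along the $q$-th root isomorphism $K\xrightarrow{\simeq}L$. This gives a K3 surface $X_0\to B$ with $\sigma(X_0)=10$. The Jacobian $E_0/L$ of its generic fiber satisfies
\[
j(E_0)\notin L^p,\qquad E_0^{(q)}=E_L,\qquad \Fr^a_*[X_0]=[X]_L.
\]

\begin{lem}\label{lem:isog}
There is an isogeny $\lambda:E'\to E_0$ of degree prime to $p$.
\end{lem}
\begin{proof}
Let $\mu:E_0\to E'$ be an isogeny of minimal degree, and write it as $\mu'\circ\Fr^r$ with $\mu'$ separable. Suppose that $p$ divides $\deg\mu'$, so that $\ker\mu'$ contains an \'etale sub-group of order $p$. If $r=0$, this contradicts (\ref{lem:torsion}). If $r\geq 1$, the sub-group is the kernel of the Verschiebung. Then $\mu$ is divisible by $p$, which contradicts minimality. So $\deg\mu'$ is prime to $p$.

By Tate's uniformization, the order of any pole of $j(E')$ is now divisible by $p^r$. This order is at most $3$ by (\ref{lem:base}). Therefore $r=0$, and we take $\lambda$ to be the dual of $\mu$.
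\end{proof}

\begin{thm}\label{thm:cover}
Suppose that $\pi$ has no purely inseparable multisection. Then $Y$ is a supersingular K3 surface with $\sigma(Y)=10$. Up to isomorphism, $\pi$ has only countably many fibered covers of Kodaira dimension at most $0$.
\end{thm}
\begin{proof}
The Jacobian fibration of $Y$ is a K3 surface dominated by that of $X_0$, and so is supersingular. Hence $Y$ is supersingular, and $\Sha(E')$ is killed by $p$.

The group $\Hom(E',E_L)$ is free of rank $1$, as the $j$-invariants are non-constant. Since $E_0$ is ordinary, $\Fr^a\circ\lambda$ is not divisible by $p$. So there are integers $h,h'$, with $h$ prime to $p$, such that $h\psi=h'\Fr^a\circ\lambda$. Applying this to $[Y]$ gives
\begin{equation}\label{eqn:class}
h[X]_L=h'\Fr^a_*\lambda_*[Y].
\end{equation}
By our hypothesis, $[X]_L$ has exact order $p$. Therefore $h'$ is prime to $p$, and $\lambda_*[Y]\neq 0$.

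Let $Y'$ be the K3 surface attached to $\lambda_*[Y]\in\Sha(E_0)$. By (\ref{subsec:ss}), $\sigma(Y')=10$. The isogeny $\lambda$ gives a map $Y\dashrightarrow Y'$ of degree prime to $p$, which we resolve to a morphism $g:\widetilde{Y}\to Y'$. The projection formula gives an orthogonal decomposition
\[
\NS(\widetilde{Y})\otimes\Int_p=g^*\bigl(\NS(Y')\otimes\Int_p\bigr)\perp\ker g_*.
\]
The discriminant of the left hand side has valuation $2\sigma(Y)$, and that of the first summand has valuation $20$. So $\sigma(Y)=10$.

It remains to count. There are countably many choices for $a$, for the quotient $E'$ of $E_0$, and for $\psi$. Fix these, along with $\lambda$, $h$ and $h'$. By (\ref{eqn:class}), the class $h'\lambda_*[Y]-h[X_0]$ lies in the kernel of $\Fr^a_*$ on $\Sha(E_0)$, which is finite by (\ref{lem:kernel}). The map $h'\lambda_*$ is injective on the $p$-torsion group $\Sha(E')$, so there are finitely many choices for $[Y]$. Finally, two maps $\varphi$ inducing the same $\psi$ differ by a translation by an element of the countable group $E(L)$.
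\end{proof}

Theorems (\ref{thm:insep}) and (\ref{thm:cover}) are assertions (2) and (3) of the theorem in the introduction.

\begin{rem}
These results do not show that $X$ fails to be unirational. Under the hypotheses of (\ref{thm:cover}), they show that any covering family of rational curves has degree at least $2p$ over $\PP^1$, and that no parameterization of $X$ by a rational surface can pull $\pi$ back to a genus one fibration. Parameterizations of other kinds exist for special surfaces of Artin invariant $10$, such as the one dominated by a Fermat surface in \cite[Example 5.9]{zou}. We do not know whether the general surface has one.
\end{rem}

\begin{thebibliography}{MP16}

\bibitem[Art]{artin} M. Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 543--567.

\bibitem[BM]{bm} E. Bombieri and D. Mumford, \emph{Enriques' classification of surfaces in char.~$p$, II}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 23--42.

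\bibitem[BL1]{bl:twistor} D. Bragg and M. Lieblich, \emph{Twistor spaces for supersingular K3 surfaces}, arXiv:1804.07282.

\bibitem[BL2]{bl:points} D. Bragg and M. Lieblich, \emph{Perfect points on curves of genus one and consequences for supersingular K3 surfaces}, Compos. Math. \textbf{158} (2022).

\bibitem[Con]{conrad} B. Conrad, \emph{Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem}, Enseign. Math. (2) \textbf{52} (2006), 37--108.

\bibitem[Huy]{huybrechts} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[Kat]{katsura} T. Katsura, \emph{Unirational elliptic surfaces in characteristic $p$}, T\^ohoku Math. J. (2) \textbf{33} (1981), 521--553.

\bibitem[Kol]{kollar} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Lie]{liedtke} C. Liedtke, \emph{Supersingular K3 surfaces are unirational}, Invent. Math. \textbf{200} (2015), 979--1014, and its erratum.

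\bibitem[LLR]{llr} Q. Liu, D. Lorenzini and M. Raynaud, \emph{N\'eron models, Lie algebras, and reduction of curves of genus one}, Invent. Math. \textbf{157} (2004), 455--518.

\bibitem[MP15]{mp:tate} K. Madapusi Pera, \emph{The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. \textbf{201} (2015), 625--668.

\bibitem[MP16]{mp:spin} K. Madapusi Pera, \emph{Integral canonical models for Spin Shimura varieties}, Compos. Math. \textbf{152} (2016), 769--824.

\bibitem[Shi]{shioda} T. Shioda, \emph{An example of unirational surfaces in characteristic $p$}, Math. Ann. \textbf{211} (1974), 233--236.

\bibitem[Zou]{zou} H. Zou, \emph{Rational multisections and unirationality of supersingular K3 surfaces}, arXiv:2611.26115.

\end{thebibliography}

\end{document}
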